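# A short proof of bubbling along boundary submanifolds for the Lin–Ni–Takagi problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Neumann problem $d^2\Delta u-u+u^{\frac{n-k+2}{n-k-2}}=0$ in a smooth bounded domain $\Omega\subset\mathbb R^n$. For $n-k\ge7$, del Pino, Mahmoudi and Musso constructed positive solutions that bubble along a non-degenerate minimal $k$-dimensional submanifold of $\partial\Omega$ on which a weighted mean of curvatures is positive. We give a short proof of their theorem, in which one pair of Pohozaev identities yields both the approximate solutions and the spectral gap. The proof works for $n-k\ge5$, and for all $d$ in a set of density one at $0$.

## 1. Introduction and statement of the main result

Consider a smooth bounded domain $\Omega\subset\mathbb R^n$, an exponent $p>1$, and the problem
$$
d^2\Delta u-u+u^p=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1.1}
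$$
The analysis of its positive solutions for small $d$ goes back to Lin, Ni and Takagi [10]. For subcritical $p$, least energy solutions form a spike near a maximum point of the mean curvature of $\partial\Omega$ [13]. For $p=\frac{n+2}{n-2}$ and large $n$, spikes give way to bubbles of width $d^2$, located where the mean curvature is positive [1].

Solutions may also concentrate on sets of positive dimension. Malchiodi and Montenegro [12] obtained concentration on all of $\partial\Omega$. Mahmoudi and Malchiodi [11] treated non-degenerate minimal submanifolds $K\subset\partial\Omega$ of dimension $k$, for $p<\frac{n-k+2}{n-k-2}$. Because of resonances, these constructions avoid certain values of $d$. This paper concerns the endpoint
$$
p=\frac{N+2}{N-2},\qquad N=n-k,
$$
which del Pino, Mahmoudi and Musso [4] settled for $N\ge7$. Related constructions near higher critical exponents appear in [5, 6, 7].

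The profile of the solutions is the standard bubble
$$
w(\xi)=\Big(\frac{\sqrt{N(N-2)}}{1+|\xi|^2}\Big)^{\frac{N-2}2},\qquad w_\mu(\xi)=\mu^{-\frac{N-2}2}w(\xi/\mu),\qquad -\Delta w=w^p\ \text{ in }\mathbb R^N .
$$
Let $\nu$ be the inner unit normal and $H=-d\nu$ the shape operator of $\partial\Omega$. Write $NK$ for the normal bundle of $K$ in $\partial\Omega$, and set
$$
\bar H=2\operatorname{tr}_{TK}H+\operatorname{tr}_{NK}H .
$$
Points near $K$ are described by Fermi coordinates $(y,x)$, with $y\in K$ and $x\in N_yK\times[0,\infty)\cong\mathbb R^N_+$.

**Theorem 1.** *Let $K$ be a closed, embedded, non-degenerate minimal submanifold of $\partial\Omega$, of dimension $k\ge1$. Suppose that $N\ge5$ and that $\bar H>0$ on $K$. Then there are $r>0$ and a smooth section $\Phi_0$ of $NK$ such that, for all $d$ in a set of density one at $0$, Problem (1.1) has a positive solution $u_d$ with*
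$$
u_d=d^{\frac{N-2}2}\,w_{\mu_d(y)}\big(x-d^2\Phi_0(y)\big)\Big[1+O\big((d+|x|/d)^{1/2}\big)\Big],\qquad \mu_d=a_N\bar H\,d^2, \tag{1.2}
$$
*for $|x|\le r$. As $d\to0$ in this set, $u_d\to0$ uniformly in the rest of $\Omega$, and*
$$
d^{2-N}|\nabla u_d|^2\rightharpoonup S_N\,\delta_K \tag{1.3}
$$
*as measures. Here $\delta_K$ is the volume measure of $K$, and*
$$
a_N=\frac{\int_{\mathbb R^N_+}\xi_N(\partial_1w)^2}{\int_{\mathbb R^N_+}w^2},\qquad S_N=\int_{\mathbb R^N_+}|\nabla w|^2 .
$$

For $N\ge7$, and along a sequence $d_j\to0$, this is the main theorem of [4]. The cases $N=5,6$ were expected there.

The printed statement in [4] has the factor $d^2$ in (1.3) and the power $\bar H^{1/(N-2)}$ in $\mu_d$. Both normalizations need correcting. The profile (1.2) has Dirichlet energy of order $d^{N-2}$, which dictates the factor in (1.3). The linear dependence on $\bar H$, like the displacement $d^2\Phi_0$, is what the construction in [4] itself produces (Lemma 4.1 of the arXiv version).

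Put $\varepsilon=d^2$ and $u=\varepsilon^{-\frac{N-2}4}U$. Then (1.1) becomes
$$
-\varepsilon^2\Delta U+\varepsilon U-U^p=0\ \text{ in }\Omega,\qquad\partial_\nu U=0\ \text{ on }\partial\Omega. \tag{1.4}
$$
We keep the general plan of [12, 11, 4]: solve (1.4) to all orders in $\varepsilon$, choose $\varepsilon$ so that the linearization has a polynomially bounded inverse, and apply the contraction principle. In [4], the first step rests on an expansion of the Laplacian in moving coordinates, with explicit curvature terms. The second rests on an expansion of a quadratic form in four blocks, followed by a reduction to one of them.

We replace both expansions by two exact identities, obtained by testing the equation with the generators of translations and dilations. They are regular at $\varepsilon=0$, so they need only be evaluated on bubbles. The approximate solutions then come from a single Newton step, repeated. The same identities, linearized, show that an eigenfunction with a small eigenvalue must oscillate along $K$, which forces the eigenvalue to increase with $\varepsilon$.

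Several of the ideas have earlier sources. Pohozaev identities serve as reduced equations in [15] and give non-degeneracy of point bubbles in [8]. Avoiding resonance by differentiating eigenvalues, as in Kato [9], is the method of [12, 11]; see also [14]. The weighted estimate in Section 5 is of Agmon type [2]. No result of [4] is used. Apart from standard linear elliptic theory, we quote only the spectrum of the bubble [3].

Section 2 fixes the geometric setting, and Section 3 proves the two identities. The approximate solutions are built in Section 4, and the linear problem is studied in Section 5. Section 6 completes the proof. A routine lemma on Green operators is proved in the Appendix.

## 2. Geometric setting

### 2.1. Notation and the bubble

The indices $a,b$ run from $1$ to $k$; the indices $i,j,j'$ from $1$ to $N$; and $l,l'$ from $1$ to $N-1$. Repeated indices are summed. A function on $\mathbb R^N_+$ is called *Neumann* if its normal derivative vanishes on $\{\xi_N=0\}$. Unless otherwise indicated, integrals are over $\mathbb R^N_+$, and $\langle f,h\rangle=\int fh\,d\xi$. We set
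$$
Y=\xi_i\partial_i+\tfrac{N-2}2,\qquad w_{\mu,\Phi}(\xi)=w_\mu(\xi-\Phi)\quad(\Phi\in\mathbb R^{N-1}\times\{0\}),
$$
$$
c_0=\int(\partial_1w)^2,\quad c_1=\int\xi_N(\partial_1w)^2,\quad c_2=\int w^2,\quad c_3=\int(Yw)^2 .
$$
These constants are finite because $N\ge5$. Test $-\Delta w=w^p$ with $w$ and with $\xi_N\xi_1\partial_1w$, and use $\xi_1\partial_Nw=\xi_N\partial_1w$. This gives
$$
\int\frac{w^{p+1}}{p+1}=\frac{N-2}2c_0,\qquad\int\xi_N\Big(\frac12|\nabla w|^2-\frac{w^{p+1}}{p+1}\Big)=2c_1. \tag{2.1}
$$

The following fact is obtained from [3] by even reflection.

**Spectrum of the bubble.** *For $v=w_{\mu,\Phi}$, the Neumann problem $-\Delta\phi=\lambda v^{p-1}\phi$ in $\dot H^1(\mathbb R^N_+)$ has discrete spectrum. Its two lowest eigenvalues are $1$ and $p$, with eigenspaces $\mathbb Rv$ and*
$$
\mathcal Z=\operatorname{span}\{\partial_\mu v,\ \partial_{\Phi_l}v\}=\operatorname{span}\{Yv,\ \partial_lv\}.
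$$

We also use Hardy's inequality, $\frac{(N-2)^2}4\int f^2|\xi|^{-2}\le\int|\nabla f|^2$.

### 2.2. Fermi coordinates and the metric

Let $\mathcal N=NK\times[0,\infty)$, a bundle over $K$ with fibre $\mathbb R^N_+$. The Fermi coordinates are given by
$$
(y,\bar x,x_N)\longmapsto y'+x_N\nu(y'),\qquad y'=\exp^{\partial\Omega}_y\bar x .
$$
On $\mathcal N$ we use the frame formed by the $\partial_{x_i}$ and by the horizontal lifts $\nabla_a$, for the normal connection, of an orthonormal frame of $TK$. Parallel transport rotates the fibres about the $x_N$-axis. Hence $\nabla_a$, acting covariantly on indices, commutes with $\partial_{x_i}$, with $x_i\partial_{x_i}$ and with integration over the fibres. We write $\nabla_y=(\nabla_a)_a$ and $\Delta_K=\nabla_a\nabla_a$.

Let $g$ be the matrix of the Euclidean metric in this frame. A comma denotes differentiation in $x$. We have $g_{NN}=1$ and $g_{Na}=g_{Nl}=0$. On $K$, with $H$ extended by zero in the direction $x_N$,
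$$
g=\mathrm{Id},\qquad g_{,N}=-2H,\qquad g_{ij,l}=g_{aj,l}=0,\qquad g_{aa,l}=0. \tag{2.2}
$$
The second relation follows from $d\nu=-H$. For the others, choose a frame of $NK$ whose connection form vanishes at the given point. There the covariant derivative in $\partial\Omega$ of $\partial_{x_l}$ along $\partial_{x_{l'}}$ vanishes, since rays are geodesics, and its derivative along $K$ is tangent to $K$. This gives the third relation. Finally, $-\frac12g_{ab,l}$ is the second fundamental form of $K$ in $\partial\Omega$, which is traceless by minimality.

Fix $r$ so small that the coordinates are valid for $|x|<4r$. In the region $|x|\ge3r$, interpolate $g$ with $\mathrm{Id}$, so that $g=\mathrm{Id}$ for $|x|\ge4r$. Set
$$
\gamma=\sqrt{\det g},\qquad A=\gamma\,g^{-1}.
$$
For small $r$, the eigenvalues of $g$ and the function $\gamma$ lie in $[0.99,1.01]$ everywhere. By (2.2), on $K$ we have $A=\mathrm{Id}$, $\gamma=1$ and
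$$
\gamma_{,l}=A^{ij}_{,l}=A^{aj}_{,l}=0,\qquad\gamma_{,N}=-\operatorname{tr}H,\qquad A_{,N}=2H-(\operatorname{tr}H)\,\mathrm{Id}. \tag{2.3}
$$

### 2.3. Non-degenerate minimal submanifolds

Let $\Theta=\sqrt{\det(g_{ab})}$. For a section $\Phi$ of $NK$, the metric induced on the graph of $t\Phi$ is $g_{ab}(y,t\Phi)+t^2\nabla_a\Phi\cdot\nabla_b\Phi+O(t^3)$. The second variation of volume is therefore $\int_KJ\Phi\cdot\Phi$, where
$$
(J\Phi)_l=-\Delta_K\Phi_l+\Theta_{,ll'}(y,0)\,\Phi_{l'} .
$$
Thus $J$ is the Jacobi operator, and non-degeneracy means that $J$ is invertible.

On $\{x_N=0\}$ put $h=g_{ii}-N$, which is $O(|x|^2)$. By (2.2), $g^{ii}=N-h$ and $\gamma=\Theta(1+h/2)$ up to errors $O(|x|^3)$. Hence
$$
\tfrac12A^{ii}-\tfrac{N-2}2\gamma=\Theta+O(|x|^3)\qquad\text{on }\{x_N=0\}. \tag{2.4}
$$

## 3. The equation in coordinates and two identities

Write $U(y,x)=W(y,\xi)$ with $\xi=x/\varepsilon$. From now on $\partial=(\partial_i)$ denotes derivatives in $\xi$, while $A$, $\gamma$ and their $x$-derivatives are evaluated at $(y,\varepsilon\xi)$. Let
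$$
D=(\varepsilon\nabla_y,\partial),\qquad F(W)=\frac\varepsilon2W^2-\frac{W^{p+1}}{p+1},\qquad S(W)=-D\cdot(A\,DW)+\gamma F'(W).
$$
For $|x|\le3r$, the expression $S(W)$ is $\gamma$ times the left-hand side of (1.4), and the boundary condition says that $W$ is Neumann. We also set
$$
T^a=\varepsilon^{-1}(A\,DW)^a=A^{ab}\nabla_bW+\varepsilon^{-1}A^{aj}\partial_jW,\qquad Q_i=\tfrac12A_{,i}\,DW\cdot DW+\gamma_{,i}F(W).
$$

**Lemma 3.1.** *Let $W$ be smooth, positive and Neumann, and let it decay exponentially in $\xi$ together with its derivatives. Then*
$$
P_0(W):=\varepsilon^{-1}\langle S(W),YW\rangle=-\varepsilon\nabla_a\langle T^a,YW\rangle-\int\big(\varepsilon T^a\nabla_aW+\gamma W^2+\xi_iQ_i\big), \tag{3.1}
$$
$$
P_l(W):=\varepsilon^{-2}\langle S(W),\partial_lW\rangle=-\nabla_a\langle T^a,\partial_lW\rangle-\int\varepsilon^{-1}Q_l . \tag{3.2}
$$

*Proof.* Integration by parts on the fibres gives
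$$
\langle S(W),\psi\rangle=-\varepsilon^2\nabla_a\langle T^a,\psi\rangle+\int\big(A\,DW\cdot D\psi+\gamma F'(W)\psi\big).
$$
Let $e=\frac12A\,DW\cdot DW+\gamma F(W)$. For $\psi=\partial_lW$, the last integrand is $\partial_le-\varepsilon Q_l$. For $\psi=YW$, use
$$
D(YW)=\big(\xi_i\partial_i+\tfrac N2\big)DW-(\varepsilon\nabla_yW,0),\qquad\tfrac{N-2}2WF'(W)=NF(W)-\varepsilon W^2 .
$$
The integrand is then $\partial_i(\xi_ie)-\varepsilon\xi_iQ_i-\varepsilon^2T^a\nabla_aW-\varepsilon\gamma W^2$. The terms $\partial_le$ and $\partial_i(\xi_ie)$ integrate to zero. ∎

We regard $P=(P_0,(P_l)_l)$ as a function on $K$ together with a section of $NK$. Once $D$ is written out, negative powers of $\varepsilon$ occur on the right of (3.1)–(3.2) only in
$$
\varepsilon^{-1}A^{aj},\qquad\varepsilon^{-1}A^{ij}_{,l},\qquad\varepsilon^{-1}\gamma_{,l}.
$$
By (2.3), the numerators vanish at $x=0$. So every coefficient has a limit as $\varepsilon\to0$, and these limits define
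$$
P^0_0(W)=-\int W^2-\int\xi_N\Big[H_{ij}\partial_iW\partial_jW-\operatorname{tr}H\Big(\frac12|\partial W|^2-\frac{W^{p+1}}{p+1}\Big)\Big],
$$
$$
P^0_l(W)=-\nabla_a\int\big(\nabla_aW+2\xi_NH_{aj}\partial_jW\big)\partial_lW-\int\xi_i\Big[\frac12A^{jj'}_{,il}\partial_jW\partial_{j'}W-\gamma_{,il}\frac{W^{p+1}}{p+1}\Big],
$$
with coefficients evaluated on $K$.

**Lemma 3.2.** *There is a linear first-order operator $R$, with smooth coefficients, such that for every smooth $\mu>0$ on $K$ and every smooth section $\Phi$ of $NK$,*
$$
P^0(w_{\mu,\Phi})=\big(c_1\bar H\mu-c_2\mu^2,\ \ -c_0J\Phi+R\mu\big).
$$

*Proof.* By scaling and (2.1), the first component equals $-c_2\mu^2-c_1\mu(H_{ll}-2\operatorname{tr}H)$, and $2\operatorname{tr}H-H_{ll}=\bar H$.

For the second, let $W=w_{\mu,\Phi}$. Then $\nabla_aW=(\nabla_a\mu)\partial_\mu W-(\nabla_a\Phi_l)\partial_lW$, so by parity $\langle\nabla_aW,\partial_lW\rangle=-c_0\nabla_a\Phi_l$. This contributes $c_0\Delta_K\Phi_l$. In the last integral of $P^0_l$, write $\xi=\Phi+(\xi-\Phi)$. By (2.1) and (2.4), the first summand contributes
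$$
-c_0\Phi_{l'}\big(\tfrac12A^{ii}-\tfrac{N-2}2\gamma\big)_{,ll'}=-c_0\Theta_{,ll'}\Phi_{l'} .
$$
The remaining integrals carry a factor $\xi_N$ or $\xi-\Phi$. They are independent of $\Phi$ and proportional to $\mu$, and they define $R\mu$. ∎

The hypotheses of Theorem 1 allow us to define
$$
\mu_0=\frac{c_1}{c_2}\bar H>0,\qquad\Phi_0=c_0^{-1}J^{-1}R\mu_0,\qquad w_*=w_{\mu_0,\Phi_0},
$$
so that $P^0(w_*)=0$. From now on $\mathcal Z$ refers, on each fibre, to $w_*$. For $z=\dot\mu\,\partial_\mu w_*+\dot\Phi\cdot\partial_\Phi w_*$, Lemma 3.2 gives
$$
(P^0)'(w_*)\,z=\big(-c_2\mu_0\dot\mu,\ \ -c_0J\dot\Phi+R\dot\mu\big). \tag{3.3}
$$
This is an invertible operator in $(\dot\mu,\dot\Phi)$.

## 4. Construction of the approximate solutions

We work with families of functions on $\mathcal N$ that depend smoothly on $\varepsilon\in(0,1]$. Set
$$
\rho=(1+|\xi|^2)^{1/2},\qquad\delta=\varepsilon^{1/4},\qquad\tau=\delta\rho^{1/2},\qquad E=e^{-\sqrt\varepsilon\rho}=e^{-\tau^2}.
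$$
Consider all finite compositions, including the empty one, of the operators $\varepsilon\partial_\varepsilon$, $\nabla_a$ and $\rho\partial_i$.

- $\mathcal B$ consists of the families on which each such composition is uniformly bounded.
- $\mathcal A$ consists of those on which each such composition is $O(e^{\theta\tau^2})$ for every $\theta>0$.

In a local trivialization one may replace $\nabla_a$ by $\partial_{y_a}$. Both classes are algebras, $\mathcal A$ contains $\mathcal B$ and $\tau$, and $E^s\mathcal A\subset\mathcal B$ for $s>0$. We use the symbol $\mathcal B$ also for families of functions or sections on $K$. Solutions and errors will lie in
$$
\mathcal U=\rho^{2-N}E\,\mathcal A\qquad\text{and}\qquad\mathcal F=\rho^{-N-1/2}E\,\mathcal A .
$$

For $f,h\in\rho^s\mathcal B$, we write $f\approx h$ if $f-h\in\tau\rho^s\mathcal B$. The weight $\rho^s$ will be clear from the context. This relation is compatible with products and with the derivatives above, and it obeys two rules.

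**(a)** It only has to be checked where $\tau\le1$. There $E\approx1$, and $\mathcal A$ and $\mathcal B$ impose the same bounds. Consequently, if $f,h\in\rho^sE\mathcal A$ and $f\approx h$, then $f-h\in\tau\rho^sE\mathcal A$.

**(b)** Let $b(y,x)$ be smooth and independent of $x$ for large $|x|$. Then $b(y,\varepsilon\xi)\in\mathcal B$, and
$$
b(y,\varepsilon\xi)-b(y,0)=\varepsilon\xi_i\int_0^1b_{,i}(y,s\varepsilon\xi)\,ds\in\varepsilon\rho\,\mathcal B .
$$
Hence $b(y,\varepsilon\xi)\approx b(y,0)$. If $b(y,0)=0$, then also $\varepsilon^{-1}b(y,\varepsilon\xi)\approx\xi_ib_{,i}(y,0)$ in $\rho\mathcal B$.

Call $W$ *admissible* if it is Neumann and, for some $c>0$,
$$
W\in\mathcal U,\qquad W\ge c\rho^{2-N}E,\qquad W\approx w_* .
$$
The lower bound gives $W^s\in(\rho^{2-N}E)^s\mathcal A$ for all real $s$. By (a), $W^s\approx w_*^s$ for $s>0$.

**Proposition 4.1.** *For every integer $m\ge1$ there is an admissible $W$ with $S(W)\in\delta^m\mathcal F$ and $P(W)\in\delta^m\mathcal B$.*

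The proof uses two lemmas, the first of which is proved in the Appendix. For $\varepsilon\ge0$, let $G_\varepsilon$ be the Neumann Green operator of $-\Delta_\xi+\varepsilon$ on the fibres.

**Lemma 4.2.**

*(i) If $f\in\mathcal F$ and $h\in\rho^{-N-2}\mathcal B$, then $G_\varepsilon(f+Eh)\in\mathcal U$ and $G_\varepsilon(f+Eh)\approx G_0(f+h)$ in $\rho^{2-N}\mathcal B$. Moreover $G_\varepsilon(Ew_*^p)\ge c\rho^{2-N}E$.*

*(ii) If $f\in\mathcal F$ is $L^2$-orthogonal to $\mathcal Z$ on every fibre, then there is $\phi_0\in\rho^{2-N}\mathcal B$ with $\phi_0=G_0(f+pw_*^{p-1}\phi_0)$.*

**Lemma 4.3.**

*(i) We have $S(W)=(-\Delta_\xi+\varepsilon)W-\gamma W^p+\mathcal RW$, where $\mathcal R$ is linear and maps $\mathcal U$ into $\delta\mathcal F$. The operator $-\Delta_\xi+\varepsilon$ maps $\mathcal U$ into $\delta^{-1}\mathcal F$.*

*(ii) Let $W$ be admissible, and let $\phi\in\mathcal U$ and $\phi_0\in\rho^{2-N}\mathcal B$ satisfy $\phi\approx\phi_0$. Then*
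$$
\gamma W^p-Ew_*^p\in\delta\mathcal F,\qquad\gamma W^{p-1}\phi-Ew_*^{p-1}\phi_0\in\delta\mathcal F,
$$
$$
P(W)\in\delta\mathcal B,\qquad P'(W)\phi-(P^0)'(w_*)\phi_0\in\delta\mathcal B .
$$
*Also, $(P^0)'(w_*)$ maps $\rho^{2-N}\mathcal B$ into $\mathcal B$.*

*Proof.* (i) The remainder is
$$
\mathcal RW=-D\cdot\big((A-\mathrm{Id})DW\big)-\varepsilon^2\Delta_KW+\varepsilon(\gamma-1)W .
$$
Since $\sqrt\varepsilon\rho\in\mathcal A$, both $D$ and multiplication by $\sqrt\varepsilon$ map $\rho^sE\mathcal A$ into $\rho^{s-1}E\mathcal A$. By (b), $A-\mathrm{Id}$ and $\gamma-1$ lie in $\varepsilon\rho\mathcal B$. Therefore
$$
\mathcal R\,\mathcal U\subset\varepsilon\rho^{1-N}E\mathcal A=\delta\tau^3\mathcal F,\qquad(-\Delta_\xi+\varepsilon)\,\mathcal U\subset\rho^{-N}E\mathcal A=\delta^{-1}\tau\mathcal F .
$$

(ii) By (a), the first two differences lie in $\tau\rho^{-N-2}E\mathcal A\subset\delta\mathcal F$.

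Now expand the right-hand sides of (3.1)–(3.2). Each term is a fibre integral, preceded by at most one $\nabla_a$. Its integrand is either $b\rho W^{p+1}$, or $bW_1W_2$ with $W_1,W_2\in\{W,\nabla_aW,\rho\partial_iW\}$. By (b) and (2.3), each coefficient $b$ lies in $\mathcal B$ and satisfies $b\approx b^0$, where $b^0$ is the corresponding coefficient of $P^0$.

So the integrands of $P^0(w_*)$ and $(P^0)'(w_*)\phi_0$ lie in $\rho^{4-2N}\mathcal B$. Those of $P(W)$ and $P'(W)\phi$ differ from them by elements of $\delta\rho^{9/2-2N}\mathcal B$. These weights are integrable because $N\ge5$, and $P^0(w_*)=0$. ∎

*Proof of Proposition 4.1.* For $m=1$, take $W=G_\varepsilon(Ew_*^p)$. It is admissible by Lemma 4.2(i), since $G_0w_*^p=w_*$. Lemma 4.3 gives $S(W)\in\delta\mathcal F$ and $P(W)\in\delta\mathcal B$. Suppose now that $W$ has the required properties for some $m\ge1$.

**Step 1: the error is almost orthogonal to $\mathcal Z$.** By the definition of $P$, the products $\langle S(W),YW\rangle$ and $\langle S(W),\partial_lW\rangle$ lie in $\varepsilon\delta^m\mathcal B$. Since $W\approx w_*$, the products of $S(W)$ with $Yw_*$ and $\partial_lw_*$ lie in $\delta^{m+1}\mathcal B$. We remove them by subtracting from $S(W)$ a fixed radial bump function times a suitable element of $\mathcal Z$. This yields $f\in\mathcal F$, orthogonal to $\mathcal Z$ on every fibre, with
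$$
S(W)+\delta^mf\in\delta^{m+1}\mathcal F .
$$

**Step 2: the correction.** Let $\phi_0$ be given by Lemma 4.2(ii). Its equation is unaffected if we add to it $z=\dot\mu\,\partial_\mu w_*+\dot\Phi\cdot\partial_\Phi w_*$ with $\dot\mu,\dot\Phi\in\mathcal B$. By (3.3), and because $J^{-1}$ preserves $\mathcal B$, we can do this in such a way that
$$
(P^0)'(w_*)\phi_0=-\delta^{-m}P(W).
$$
Define
$$
\phi=G_\varepsilon\big(f+pEw_*^{p-1}\phi_0\big),\qquad\widetilde W=W\Big(1+\frac12\sin\frac{2\delta^m\phi}W\Big).
$$
The sine only serves to keep $\widetilde W\ge W/2$. By Lemma 4.2(i), $\phi\in\mathcal U$ and $\phi\approx\phi_0$.

We have $\phi/W\in\mathcal A$, and the function $s^{-3}(\sin s-s)$ is smooth and bounded with all its derivatives. Hence $\widetilde W=W+\delta^m\tilde\phi$, with $\tilde\phi-\phi\in\delta^{2m}\mathcal U$. In particular $\tilde\phi\approx\phi_0$, and $W_s=W+s\delta^m\tilde\phi$ is admissible uniformly for $s\in[0,1]$.

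**Step 3: the new error.** By Lemma 4.3, modulo $\delta\mathcal F$,
$$
\frac{S(\widetilde W)-S(W)}{\delta^m}=(-\Delta_\xi+\varepsilon+\mathcal R)\tilde\phi-p\int_0^1\gamma W_s^{p-1}\tilde\phi\,ds\equiv(-\Delta_\xi+\varepsilon)\phi-pEw_*^{p-1}\phi_0=f .
$$
Likewise, modulo $\delta\mathcal B$,
$$
\frac{P(\widetilde W)-P(W)}{\delta^m}=\int_0^1P'(W_s)\tilde\phi\,ds\equiv(P^0)'(w_*)\phi_0=-\frac{P(W)}{\delta^m}.
$$
Thus $\widetilde W$ has the required properties for $m+1$. ∎

## 5. A global approximation and the linear problem

Fix $m\ge12$ and take $W$ from Proposition 4.1. Let $\chi=\chi(|x|)\in[0,1]$ be a smooth cut-off, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge2r$. On $\Omega$ define
$$
V=\chi W,\qquad q=p\chi W^{p-1},\qquad L_\varepsilon=-\varepsilon^2\Delta+\varepsilon-q .
$$
For $|x|\ge r$, the function $W$ and its derivatives are $O(e^{-c/\sqrt\varepsilon})$. Let $\lambda_1(\varepsilon)\le\lambda_2(\varepsilon)\le\cdots$ be the Neumann eigenvalues of $\varepsilon^{-2}L_\varepsilon$.

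**Proposition 5.1.** *Let $\mathcal G$ be the set of $\varepsilon$ such that $|\lambda_j(\varepsilon)|\ge\varepsilon^n$ for all $j$. Then $|(0,s)\setminus\mathcal G|\le Cs^3$ for small $s$.*

In the next two lemmas $\varepsilon$ is small, and $\phi$ is an eigenfunction whose eigenvalue satisfies $|\lambda|\le\varepsilon$. Let $d\mathfrak m$ be $\varepsilon^{-N}$ times Lebesgue measure on $\Omega$, so that $d\mathfrak m=\gamma\,dy\,d\xi$ near $K$. We normalize by $\int_\Omega\phi^2\,d\mathfrak m=1$, and regard $\psi=\chi\phi$ as a function of $(y,\xi)$. The symbol $\|\cdot\|$ denotes the norm of $L^2(dy\,d\xi)$, or of $L^2(K)$ for objects defined on $K$.

**Lemma 5.2.** *We have*
$$
\|\psi\|+\|\rho D\psi\|\le C,\qquad\|\psi/\rho\|\ge c>0 .
$$
*Moreover $S'(W)\psi=\varepsilon^2\lambda\gamma\psi+h$, where $h$ is supported in $\{r\le|x|\le2r\}$ and $\|h\|\le C\varepsilon^2$.*

*Proof.* Let $\omega=\rho$ on the tube $\{|x|\le r\}$, extended continuously by a constant to the rest of $\Omega$. Testing the eigenvalue equation with $\omega^2\phi$ gives
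$$
\int_\Omega\Big(|\varepsilon\nabla(\omega\phi)|^2+(\varepsilon-\varepsilon^2\lambda)\omega^2\phi^2\Big)d\mathfrak m=\int_\Omega\big(|\varepsilon\nabla\omega|^2+q\omega^2\big)\phi^2\,d\mathfrak m. \tag{5.1}
$$
Here $|\varepsilon\nabla\omega|^2\le\frac32$ and $q\omega^2\le C\chi\rho^{-2}$. It follows that
$$
\int_\Omega\omega^2\big(|\varepsilon\nabla\phi|^2+\varepsilon\phi^2\big)d\mathfrak m\le C .
$$
This gives the upper bounds for $\psi$. Outside the tube $\omega\ge r/\varepsilon$, so there $|\varepsilon\nabla\phi|^2+\varepsilon\phi^2$ has integral $O(\varepsilon^2)$. This gives the bound for
$$
h=\gamma\big((\chi-1)pW^{p-1}\psi-\varepsilon^2[\Delta,\chi]\phi\big),
$$
and shows that the tube carries all but $O(\varepsilon)$ of the mass of $\phi^2$.

Now apply Hardy's inequality to $\omega\psi$ on each fibre. The term containing $\partial\chi$ has norm $O(\sqrt\varepsilon)$, and $\frac{(N-2)^2}4\ge\frac94$. By our choice of $r$, we obtain $\int_\Omega|\varepsilon\nabla(\omega\phi)|^2d\mathfrak m\ge2$ for small $\varepsilon$. Then (5.1) forces $\int_\Omega q\omega^2\phi^2d\mathfrak m\ge\frac12$, and hence $\|\psi/\rho\|\ge c$. ∎

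**Lemma 5.3.** *There is $c>0$ such that $\|\varepsilon\nabla_y\psi\|\ge c$.*

*Proof.* Suppose that $\|\varepsilon\nabla_y\psi\|\to0$ along a sequence $\varepsilon\to0$.

**Step 1: $\psi$ is close to $\mathcal Z$.** On each fibre, decompose orthogonally in $L^2(w_*^{p-1}d\xi)$:
$$
\psi=\alpha w_*+z+\psi^\perp,\qquad z=\dot\mu\,\partial_\mu w_*+\dot\Phi\cdot\partial_\Phi w_* .
$$
The coefficients $\alpha,\dot\mu,\dot\Phi$ are integrals of $\psi$ against fixed functions of size $O(\rho^{-N-2})$. They and their derivatives $\varepsilon\nabla_y$ are therefore bounded in $L^2(K)$. So the function $\zeta=\psi^\perp-\alpha w_*=\psi-2\alpha w_*-z$ satisfies $\|\zeta\|+\|D\zeta\|\le C$.

Test the equation for $\psi$ with $\zeta$. We have $\|(A-\mathrm{Id})D\psi\|=O(\varepsilon)$ and $\|\varepsilon\nabla_y\psi\|\to0$, while $\gamma(\varepsilon-pW^{p-1})\to-pw_*^{p-1}$ uniformly. Hence
$$
\iint\big(\partial\psi\cdot\partial\zeta-pw_*^{p-1}\psi\zeta\big)\,d\xi\,dy\to0 .
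$$
By the spectrum of the bubble, the left-hand side is at least $c\|\partial(\psi-z)\|^2$. With Hardy's inequality we get
$$
\|\partial(\psi-z)\|+\|(\psi-z)/\rho\|\to0. \tag{5.2}
$$
It now suffices to show that $\dot\mu\to0$ and $\dot\Phi\to0$ in $L^2(K)$ along a subsequence, since this contradicts $\|\psi/\rho\|\ge c$.

**Step 2: the linearized identities.** By the definition of $P$,
$$
\varepsilon^2P_l'(W)\psi=\langle S'(W)\psi,\partial_lW\rangle+\langle S(W),\partial_l\psi\rangle,
$$
and similarly for $\varepsilon P_0'(W)\psi$, with $Y$ in place of $\partial_l$. The right-hand sides are $O(\varepsilon^3)$ in $L^2(K)$. This follows from Lemma 5.2, because $m\ge12$ and $W$ is exponentially small on the support of $h$. Thus
$$
P'(W)\psi\to0\quad\text{in }L^2(K). \tag{5.3}
$$

Call an expression *regular* if it has the form
$$
\Lambda=\int(b_1\cdot\rho D\psi+b_2\psi)\,d\xi,\qquad|b_1|+|b_2|\le C\rho^{2-N},
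$$
where $b_1,b_2$ converge locally uniformly to smooth limits as $\varepsilon\to0$. Let $\Lambda^0(z)$ be the same integral with the limiting coefficients, with $z$ in place of $\psi$ and $(0,\partial z)$ in place of $D\psi$. At each point of $K$, it is a linear function of $(\dot\mu,\dot\Phi)$. We claim that
$$
\Lambda=\Lambda^0(z)+o(1)\quad\text{in }L^2(K). \tag{5.4}
$$
Indeed $\rho^{2-N}\in L^2(\mathbb R^N_+)$, so by Lemma 5.2 the contribution of large $|\xi|$ is uniformly small. On bounded sets we use (5.2) and $\|\varepsilon\nabla_y\psi\|\to0$.

The expressions $\sigma_l=\langle\psi,\partial_lW\rangle$ and $\sigma_0=\langle\psi,YW\rangle$ are regular; we write $\sigma=(\sigma_l)_l$. Now linearize the right-hand sides of (3.1)–(3.2). The linearization of $T^a$ is
$$
\nabla_a\psi+\varepsilon^{-1}\big((A-\mathrm{Id})D\psi\big)^a,\qquad\text{with }\ \varepsilon^{-1}(A-\mathrm{Id})=O(\rho).
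$$
Moreover $\langle\nabla_a\psi,\partial_lW\rangle=\nabla_a\sigma_l-\langle\psi,\nabla_a\partial_lW\rangle$, and likewise for $\sigma_0$. In all other terms, derivatives of $\psi$ enter through $D\psi$. By (2.3), the factors $T^a$, $\varepsilon^{-1}A_{,l}DW$ and $\varepsilon^{-1}\gamma_{,l}F'(W)$ are $O(\rho^{2-N})$, as are $\xi_iA_{,i}DW$ and $\xi_i\gamma_{,i}F'(W)$. Therefore
$$
\big(P_l'(W)\psi\big)_l=-\Delta_K\sigma+\nabla_a\Lambda_1^a+\Lambda_2, \tag{5.5}
$$
$$
P_0'(W)\psi=-\varepsilon\Delta_K\sigma_0+\varepsilon\nabla_a\Lambda_3^a+\Lambda_4, \tag{5.6}
$$
with $\Lambda_1,\dots,\Lambda_4$ regular.

These formulas are rearrangements valid for any smooth $\psi$. Taking a fixed smooth $z$ in place of $\psi$ and letting $\varepsilon\to0$, we recover (3.3):
$$
-\Delta_K\sigma^0(z)+\nabla_a\Lambda_1^{a,0}(z)+\Lambda_2^0(z)=-c_0J\dot\Phi+R\dot\mu,\qquad\Lambda_4^0(z)=-c_2\mu_0\dot\mu. \tag{5.7}
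$$
By density, (5.7) holds in the sense of distributions when $\dot\mu,\dot\Phi\in L^2(K)$. Finally, since $Yw_*=-\mu_0\partial_\mu w_*-\Phi_0\cdot\partial_\Phi w_*$, formula (5.4) gives
$$
\sigma=-c_0\dot\Phi+o(1),\qquad\sigma_0=-c_3\mu_0\dot\mu-c_0\Phi_0\cdot\dot\Phi+o(1). \tag{5.8}
$$

**Step 3: conclusion.** Along a subsequence, $(\dot\mu,\dot\Phi)$ converges weakly in $L^2(K)$. Pass to the limit in (5.5)–(5.6) as distributions, using (5.3), (5.4) and (5.7). The weak limit lies in the kernel of (3.3), so it is zero.

Testing (5.5) with $\sigma$ gives $\|\nabla_y\sigma\|^2\le C\|\nabla_y\sigma\|+C$. Thus $\sigma$ is bounded in $H^1(K)$. By Rellich's theorem and (5.8), $\dot\Phi\to0$ strongly.

Now (5.7) and (5.8) give $\Lambda_4=\frac{c_2}{c_3}\sigma_0+o(1)$. Testing (5.6) with $\sigma_0$, we obtain
$$
\varepsilon\|\nabla_y\sigma_0\|^2+\frac{c_2}{c_3}\|\sigma_0\|^2\le C\varepsilon\|\nabla_y\sigma_0\|+o(1).
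$$
Hence $\sigma_0\to0$, and so $\dot\mu\to0$ strongly. ∎

*Proof of Proposition 5.1.* **Step 1: small eigenvalues increase.** By the min-max principle, $\lambda_j$ is locally Lipschitz in $\varepsilon$. At a point where it is differentiable, some normalized eigenfunction $\phi$ satisfies
$$
\varepsilon^3\lambda_j'=\int_\Omega\big(-\varepsilon+2q-\varepsilon\partial_\varepsilon q\big)\phi^2\,d\mathfrak m. \tag{5.9}
$$
To see this, take $L^2$-normalized eigenfunctions at parameters $\varepsilon'\to\varepsilon$. They are bounded in $H^1$, so a subsequence converges in $L^2$ to an eigenfunction at $\varepsilon$. Test each of the two eigenvalue equations with the other eigenfunction, subtract, and divide by $\varepsilon'-\varepsilon$.

Assume that $|\lambda_j|\le\varepsilon$, and put $v=pW^{p-1}$. In (5.9) the derivative is taken at fixed $x$, so $\varepsilon\partial_\varepsilon q=\chi(\varepsilon\partial_\varepsilon v-\xi_i\partial_iv)$. Since $v\approx pw_*^{p-1}$ and $w_*$ is independent of $\varepsilon$, we have $\varepsilon\partial_\varepsilon v=O(\delta)$. Hence
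$$
\varepsilon^3\lambda_j'=\iint(2v+\xi_i\partial_iv)\,\psi^2\,d\xi\,dy+O(\delta).
$$

Next test $S'(W)\psi$, which is $O(\varepsilon^2)$ in $L^2$, with $Y\psi$, which is bounded in $L^2$. Integrate by parts as in Lemma 3.1, using $\psi\,Y\psi=\frac12\partial_i(\xi_i\psi^2)-\psi^2$. The functions $A-\mathrm{Id}$, $\gamma-1$, $x_iA_{,i}$ and $x_i\gamma_{,i}$ are all $O(\min\{1,\varepsilon\rho\})$, so Lemma 5.2 gives
$$
-\|\varepsilon\nabla_y\psi\|^2+\iint\big(v+\tfrac12\xi_i\partial_iv\big)\psi^2\,d\xi\,dy=O(\varepsilon).
$$
Therefore $\varepsilon^3\lambda_j'=2\|\varepsilon\nabla_y\psi\|^2+O(\delta)$. By Lemma 5.3, for almost every small $\varepsilon$,
$$
|\lambda_j(\varepsilon)|\le\varepsilon\quad\Longrightarrow\quad\lambda_j'(\varepsilon)\ge c\,\varepsilon^{-3}. \tag{5.10}
$$

**Step 2: counting.** Let $\varepsilon$ range over $[s,2s]$, with $s$ small, and put $\eta=(2s)^n\le s$. By (5.10), the truncation of $\lambda_j$ to $[-\eta,\eta]$ is nondecreasing, with derivative at least $cs^{-3}$ almost everywhere on $\{|\lambda_j|<\eta\}$. This set therefore has measure at most $Cs^{n+3}$.

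Since $q$ is bounded, the set is empty unless the $j$-th Neumann eigenvalue of $-\Delta$ is at most $Cs^{-2}$. By Weyl's law this leaves at most $Cs^{-n}$ values of $j$. Thus $|[s,2s]\setminus\mathcal G|\le Cs^3$, and we sum over dyadic intervals. ∎

## 6. Proof of Theorem 1

Let $\beta=\min\{1,p-1\}$ and $M=(2n+3)/\beta$, and choose $m\ge4(M+2n+3)$ in Section 5. By Proposition 5.1, the set $\{d:d^2\in\mathcal G\}$ has density one at $0$. Let $\varepsilon\in\mathcal G$ be small.

The Neumann inverse of $L_\varepsilon$ has norm at most $\varepsilon^{-n-2}$ on $L^2(\Omega)$. If $\phi=L_\varepsilon^{-1}f$, then local elliptic estimates on balls of radius $\varepsilon$ give
$$
\|\phi\|_\infty+\|\varepsilon\nabla\phi\|_\infty\le C\big(\varepsilon^{-n/2}\|\phi\|_{L^2(\Omega)}+\|f\|_\infty\big)\le C\varepsilon^{-2n-2}\|f\|_\infty. \tag{6.1}
$$

We look for a Neumann solution $U=V+\phi$ of $-\varepsilon^2\Delta U+\varepsilon U=|U|^p$. This amounts to
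$$
\phi=L_\varepsilon^{-1}\mathcal M(\phi),\qquad\mathcal M(\phi)=\varepsilon^2\Delta V-\varepsilon V+|V+\phi|^p-q\phi .
$$
By Proposition 4.1, $\|\mathcal M(0)\|_\infty\le C\delta^m\le C\varepsilon^{M+2n+3}$. The function $V$ is uniformly bounded, $pV^{p-1}-q$ is exponentially small, and the derivative of $|t|^p$ is locally $\beta$-Hölder. Hence, on the ball $\{\|\phi\|_\infty\le\varepsilon^M\}$ of $C(\overline\Omega)$, the map $\mathcal M$ has Lipschitz constant at most $C\varepsilon^{M\beta}=C\varepsilon^{2n+3}$.

By (6.1), $L_\varepsilon^{-1}\mathcal M$ is a contraction of this ball. Its fixed point satisfies
$$
\|\phi\|_\infty+\|\varepsilon\nabla\phi\|_\infty\le\varepsilon^M .
$$
The function $U$ is a classical solution and is not identically zero. By the maximum principle and Hopf's lemma it is positive, so it solves (1.4). Set $u_d=\varepsilon^{-\frac{N-2}4}U$.

Since $W\approx w_*$ and $M>N$, for $|x|\le r$ we have
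$$
|U-w_*|\le C\tau\rho^{2-N}+\varepsilon^M\le C\tau w_*,\qquad\tau^2\le d+|x|/d .
$$
This is (1.2), with $a_N=c_1/c_2$. In the rest of $\Omega$ we have $U=O(\varepsilon^M)$, so $u_d\to0$ uniformly there.

Finally, the measure in (1.3) equals $|\varepsilon\nabla U|^2d\mathfrak m$. Up to an error whose total mass tends to zero, it is $A\,DW\cdot DW\,dy\,d\xi$ restricted to $\{|x|\le r\}$. This density is bounded by $C\rho^{2-2N}$ and converges pointwise to $|\partial w_*|^2$, whose integral over each fibre is $S_N$. Dominated convergence gives (1.3). ∎

## 7. Appendix: Proof of Lemma 4.2

We work in a local trivialization of $NK$.

(i) After even reflection, $G_\varepsilon$ is convolution with $|\xi|^{2-N}\kappa(\sqrt\varepsilon|\xi|)$. By the classical integral formula for the Bessel function $K_{(N-2)/2}$,
$$
\kappa(t)=C_N\,e^{-t}\int_0^\infty e^{-s}(s^2+2ts)^{\frac{N-3}2}\,ds .
$$
Hence, for every $j\ge0$ and $\theta<1$,
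$$
\kappa(t)\ge\kappa(0)e^{-t},\qquad|(t\partial_t)^j\kappa|\le Ce^{-\theta t},\qquad|(t\partial_t)^j(\kappa-\kappa(0))|\le Ct^{1/2}.
$$
The first inequality, integrated over the unit half-ball, gives the lower bound for $G_\varepsilon(Ew_*^p)$. We claim that
$$
G_\varepsilon\mathcal F\subset\mathcal U,\qquad G_0(\rho^{-N-1/2}\mathcal B)\subset\rho^{2-N}\mathcal B,\qquad(G_\varepsilon-G_0)\mathcal F\subset\tau\rho^{2-N}\mathcal B. \tag{7.1}
$$

For the bounds involving only $\partial_y$ and $\varepsilon\partial_\varepsilon$, differentiate under the integral sign. Then use $\rho(\xi)\le\rho(\xi')+|\xi-\xi'|$ in the exponentials, together with
$$
|\xi|^{s-N}*\rho^{-N-1/2}\le C\rho^{s-N}\qquad\text{for }s=2\text{ and }s=\tfrac52 .
$$

The bounds on $\xi$-derivatives follow from interior and boundary Schauder estimates for the differentiated equations. For the first inclusion, use balls of radius $\frac12\min\{\rho,\varepsilon^{-1/2}\}$. This loses only powers of $1+\tau$, which $\mathcal A$ allows. For the other two, use balls of radius $\rho/2$, and note that for $f\in\mathcal F$,
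$$
\Delta_\xi(G_\varepsilon-G_0)f=\varepsilon G_\varepsilon f\in\tau\rho^{-N}\mathcal B .
$$
This proves (7.1). Since $Eh\in\mathcal F$ and $(E-1)h\in\delta\rho^{-N-1/2}\mathcal B$, assertion (i) follows from
$$
G_\varepsilon(f+Eh)-G_0(f+h)=(G_\varepsilon-G_0)(f+Eh)+G_0\big((E-1)h\big).
$$

(ii) The substitution $\xi=\Phi_0+\mu_0\xi'$ preserves the classes $\rho^s\mathcal B$ and reduces us to the case $w_*=w$. Consider one fibre, and suppose that $|f|\le\rho^{-N-1/2}$ and $f\perp\mathcal Z$. By the spectrum of the bubble, the Neumann problem
$$
-\Delta\phi_0-pw^{p-1}\phi_0=f
$$
has a unique solution in $\dot H^1$ that is orthogonal to $\mathcal Z$ in $L^2(w^{p-1}d\xi)$, and its norm is bounded. By the Sobolev inequality and local estimates, $\phi_0$ is bounded and tends to zero at infinity. Therefore $\phi_0=G_0(f+pw^{p-1}\phi_0)$.

Now $w^{p-1}=O(\rho^{-4})$, and $G_0\rho^{-s}\le C\rho^{2-s}$ for $2<s<N$. Finitely many iterations of the integral equation, ending with the convolution bound above, give $|\phi_0|\le C\rho^{2-N}$.

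The solution operator is linear and independent of $y$ and $\varepsilon$, so the same bound holds after applying $\partial_y$ and $\varepsilon\partial_\varepsilon$. Schauder estimates on balls of radius $\rho/2$ control the $\xi$-derivatives. By uniqueness, $\phi_0$ does not depend on the trivialization. ∎

## References

[1] Adimurthi, G. Mancini, S. L. Yadava, *The role of the mean curvature in semilinear Neumann problem involving critical exponent*, Comm. Partial Differential Equations 20 (1995), 591–631.

[2] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[3] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[4] M. del Pino, F. Mahmoudi, M. Musso, *Bubbling on boundary submanifolds for the Lin–Ni–Takagi problem at higher critical exponents*, J. Eur. Math. Soc. 16 (2014), 1687–1748; arXiv:1107.5566.

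[5] M. del Pino, M. Musso, F. Pacard, *Bubbling along boundary geodesics near the second critical exponent*, J. Eur. Math. Soc. 12 (2010), 1553–1605.

[6] S. Deng, F. Mahmoudi, M. Musso, *Concentration at submanifolds for an elliptic Dirichlet problem near high critical exponents*, arXiv:1606.03666.

[7] S. Deng, M. Musso, A. Pistoia, *Concentration on minimal submanifolds for a Yamabe type problem*, arXiv:1409.7321.

[8] Y. Guo, M. Musso, S. Peng, S. Yan, *Non-degeneracy of multi-bump solutions for the prescribed scalar curvature equations and applications*, arXiv:2106.15423.

[9] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[10] C.-S. Lin, W.-M. Ni, I. Takagi, *Large amplitude stationary solutions to a chemotaxis system*, J. Differential Equations 72 (1988), 1–27.

[11] F. Mahmoudi, A. Malchiodi, *Concentration on minimal submanifolds for a singularly perturbed Neumann problem*, Adv. Math. 209 (2007), 460–525.

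[12] A. Malchiodi, M. Montenegro, *Multidimensional boundary layers for a singularly perturbed Neumann problem*, Duke Math. J. 124 (2004), 105–143.

[13] W.-M. Ni, I. Takagi, *Locating the peaks of least-energy solutions to a semilinear Neumann problem*, Duke Math. J. 70 (1993), 247–281.

[14] F. Pacard, F. Pacella, B. Sciunzi, *Solutions of semilinear elliptic equations in tubes*, arXiv:1210.1705.

[15] S. Peng, C. Wang, S. Yan, *Construction of solutions via local Pohozaev identities*, J. Funct. Anal. 274 (2018), 2606–2633.
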